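\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator\Var{Var}
\DeclareMathOperator\re{Re}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\L{\mathbb{L}}
\def\ex{\mathbb{E}}
\def\eins{{\bf 1}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\I{\mathcal{I}}
\def\ii{\mathrm{i}}

\begin{document}

\title[Malliavin calculus along Skorokhod embeddings]{Discretizing Malliavin calculus along Skorokhod embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a random walk be embedded into a Brownian motion $B$ by iterating a stopping time $\tau$. Bender and Parczewski proved the convergence of discrete chaos decompositions, and, under tail conditions on the discrete chaos coefficients, the strong convergence of discretized Malliavin derivatives and Skorokhod integrals. We prove an explicit tail estimate which is uniform in the step size, and show that it holds if and only if the correlation of $B_\tau$ and $e^{\ii\lambda\tau}$ stays away from one. It lifts the Wiener chaos limit theorem to all Sobolev spaces $\D^{s,2}$, $s\geq 0$, and removes the tail conditions on $\D^{1,2}$ and $\L^{1,2}$. Among the stopping times whose law has an absolutely continuous part, the only exceptions are the hitting times of sloped lines. For the Az\'ema--Yor embedding of an arbitrary centered law with variance one, the discretized Malliavin derivative converges in $L^p$ exactly on $\D^{1,p}$, for every $2\leq p<\infty$.
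\end{abstract}

\maketitle

\section{Introduction}

Throughout, $B$ is a Brownian motion which generates the completed $\sigma$-field of $(\Omega,\F,P)$, and $\tau$ is a stopping time of its augmented filtration $(\F_t)$ with $\ex[\tau]=1$. Then $\xi:=B_\tau$ is centered with variance one, and every law with these two properties arises in this way. Applying the rule $\tau$ repeatedly to the increments of $B$ gives stopping times $0=\tau_0<\tau_1<\cdots$ and independent copies $\xi_i=B_{\tau_i}-B_{\tau_{i-1}}$ of $\xi$. Let $(\xi^n_i)_{i\in\N}$ be the sequence which the same procedure extracts from $(\sqrt n B_{t/n})_{t\geq0}$. By the law of large numbers,
\begin{equation}\label{eq:donsker}
\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}\xi^n_i\to B_t\quad\text{in probability, for every } t\geq 0.
\end{equation}

Bender and Parczewski \cite{BP} developed an approximation theory for Malliavin calculus under \eqref{eq:donsker}, with the Skorokhod embedding as their construction of the walk. Their Wiener chaos limit theorem implies that the discrete chaos coefficients of any $X\in L^2(\Omega)$ converge to those of $X$. For the unbounded operators $D$ and $\delta$, their strong convergence results require a tail condition on the discrete coefficients, or uniform bounds on second order discrete derivatives. These hypotheses concern the approximating sequence. It is left open whether they hold when one simply discretizes a given $X\in\D^{1,2}$. The difficulty is that a change of one step of the walk moves all later stopping times, and the Malliavin derivative gives no control of such time shifts.

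We answer this question in terms of the numbers $\rho=\sup_{\lambda\in\R}\rho(\lambda)$ and $\rho_*=\sup_{\lambda\in\R}\rho_*(\lambda)$, where
\begin{equation}\label{eq:rho}
\rho(\lambda)^2=\frac{|\ex[\xi e^{\ii\lambda\tau}]|^2}{\Var(e^{\ii\lambda\tau})},\qquad
\rho_*(\lambda)^2=\frac{\Var(\ex[e^{\ii\lambda\tau}|\xi])}{\Var(e^{\ii\lambda\tau})}
\end{equation}
and $0/0=0$. Note that $\rho\leq\rho_*\leq1$. The results are as follows. None of them needs more than two moments of $\xi$.
\begin{enumerate}
\item \emph{Chaos decomposition:} Let $f^k_X$ be the chaos coefficients of $X$ and let $\widehat f^{n,k}_X$ be the discrete ones. If $\rho<1$, then for every $s\geq0$ and $X\in\D^{s,2}$,
$$
\sum_{k=0}^\infty(1+k)^s\,k!\,\|\widehat f^{n,k}_X-f^k_X\|^2\to0
$$
(Theorem \ref{thm:chaos}). The Wiener chaos limit theorem of \cite{BP} gives the case $s=0$. The extension rests on an explicit tail estimate, which is equivalent to $\rho<1$ (Theorem \ref{thm:tail}). If $\rho_*<1$, a version holds in all spaces $\D^{s,p}$, $1<p<\infty$ (Theorem \ref{thm:Lp}).

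\item \emph{Malliavin derivative:} Let $D^n_iX=\sqrt n\,\ex[\xi^n_iX|\xi^n_j,\,j\neq i]$. If $\rho_*<1$ and $2\leq p<\infty$, then $X\in L^p(\Omega)$ belongs to $\D^{1,p}$ if and only if $(D^nX)$ is bounded in $L^p$, and in this case $D^nX\to DX$ strongly in $L^p$. For the projected derivative of \cite[Theorem 36]{BP} and $p=2$, the condition $\rho<1$ suffices (Theorem \ref{thm:D}). For $p<2$ the convergence can fail (Example \ref{ex:p}).

\item \emph{Skorokhod integral:} Under the same conditions, the discrete Skorokhod integrals of the cell averages of any $Z\in\L^{1,2}$ converge strongly to $\delta(Z)$ (Theorem \ref{thm:delta}). This does not extend to the whole domain of $\delta$ when $\tau$ is not constant (Example \ref{ex:domain}).

\item \emph{Admissible embeddings:} The Az\'ema--Yor embedding satisfies $\rho_*^2\leq 0.999$ for every law of $\xi$ (Theorem \ref{thm:AY}). If $\tau$ is lattice or satisfies Cram\'er's condition, then $\rho<1$ unless $\tau$ is the hitting time of a sloped line. For these hitting times, the convergence in (1) fails for every $s>0$, already in the first chaos (Theorem \ref{thm:line}). In particular, (1) and (2) are false under \eqref{eq:donsker} alone.
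\end{enumerate}

Apart from \cite{BP}, the closest work we know of is \cite{BDM} and \cite{LO}. These papers approximate the integrand in the martingale representation, which depends continuously on $X\in L^2(\Omega)$. In \cite{LO} this is done by conditioning on the skeleton generated by symmetric exit times. Riemann sums built from Brownian increments on a deterministic grid were shown in \cite{NP} to converge to the Skorokhod integral on $\L^{1,2}$. Our proof uses the factorization of the Fock space at a stopping time, which is studied in \cite{PS}. The comparison of the one-sided shift with the unitary shift in Proposition \ref{prop:stopped} was suggested by the dilation method for stochastic convolutions in \cite{HS}.

Section \ref{sec:tail} contains the tail estimate. It is applied to the chaos decomposition in Section \ref{sec:chaos}, and to the Malliavin derivative and the Skorokhod integral in Section \ref{sec:malliavin}. In Section \ref{sec:embeddings} we determine which stopping times are admissible. Results of \cite{BP} are numbered as in the arXiv version.

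\section{A uniform tail estimate for the discrete chaos decomposition}\label{sec:tail}

We write $\|\cdot\|$ for $L^2$-norms and $I(f)$ for the Wiener integral of $f$. Let $J_k$ be the projection onto the $k$th Wiener chaos, and let $N=\sum_kkJ_k$. The space $\D^{s,2}$ carries the norm $\|X\|_{s,2}^2=\sum_k(1+k)^s\|J_kX\|^2$.

Put $\F^n=\sigma(\xi^n_i,\,i\in\N)$. Fix a real orthonormal basis $e_0(\xi)=1$, $e_1(\xi)=\xi$, $e_2(\xi),\ldots$ of $L^2(\sigma(\xi))$. The products $e^n_\alpha=\prod_ie_{\alpha_i}(\xi^n_i)$, where $\alpha$ runs over the finitely supported sequences of indices, form an orthonormal basis of $L^2(\F^n)$. Let $|\alpha|$ be the number of nonzero entries of $\alpha$, and define
$$
J^n_kX=\sum_{|\alpha|=k,\ \alpha_i\in\{0,1\}}\ex[Xe^n_\alpha]\,e^n_\alpha,\qquad
Q^n_kX=\sum_{|\alpha|=k}\ex[Xe^n_\alpha]\,e^n_\alpha .
$$
Thus $J^n_kX$ is the $k$th term of the discrete chaos decomposition, and $\pi_n=\sum_kJ^n_k$ is the projection $\pi_{\mathcal H^n}$ of \cite{BP}. The series $\sum_kQ^n_kX=\ex[X|\F^n]$ is the Hoeffding decomposition. For binary noise the two coincide. We abbreviate $J^n_{\geq m}=\sum_{k\geq m}J^n_k$, and similarly for $J_k$.

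\begin{theorem}\label{thm:tail}
The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $\rho<1$.
\item[(ii)] For every $R>1$ there is an $r>1$ such that, for all $n\in\N$ and $X\in L^2(\Omega)$,
$$
\sum_{k=0}^\infty r^k\|J^n_kX\|^2\leq\sum_{k=0}^\infty R^k\|J_kX\|^2 .
$$
\item[(iii)] There is a $c>0$ such that, for all $n\in\N$, $m\geq0$ and $X\in L^2(\Omega)$,
$$
\|J^n_{\geq m}X\|\leq\|J_{>cm}X\|+e^{-cm}\|X\| .
$$
\end{enumerate}
In this case one can take
\begin{equation}\label{eq:r}
r=1+\frac{(1-\rho^2)(R-1)}{4(R+1)},\qquad c=\frac{1-\rho^2}{40}.
\end{equation}
The same is true with $\rho_*$ and $Q^n_k$ in place of $\rho$ and $J^n_k$.
\end{theorem}

Brownian scaling preserves each Wiener chaos, so it suffices to consider $n=1$. We treat both versions at once. Let $\K$ be the span of $1$ and $\xi$ in the first version, and $L^2(\sigma(\xi))$ in the second, where one should read $\rho_*$ and $Q^n_k$ for $\rho$ and $J^n_k$. In $L^2(\F_\tau)$, let $P_0$ be the projection onto the centered elements of $\K$, and let $P_\perp$ be the projection onto $\K^\perp$. In both versions,
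\begin{equation}\label{eq:scalar}
(1-\rho^2)\|P_0e^{\ii\lambda\tau}\|^2\leq\rho^2\|P_\perp e^{\ii\lambda\tau}\|^2,\qquad\lambda\in\R.
\end{equation}

The process $B'=B_{\tau+\cdot}-B_\tau$ is a Brownian motion independent of $\F_\tau$. For $G\in L^2(\Omega)$, let $G'$ be the same functional of $B'$. Given $X\in L^2(\Omega)$ and $u\in L^2(\F_\tau)$, we define $X_u\in L^2(\Omega)$ by
\begin{equation}\label{eq:Xu}
\ex[X_uG]=\ex[XuG'],\qquad G\in L^2(\Omega).
\end{equation}
Then $\|X_u\|\leq\|X\|\|u\|$.

Let $\Delta_k=\{0<x_1<\cdots<x_k\}$, and let $\I_k$ be the iterated It\^o integral, an isometry from $L^2(\Delta_k)$ onto the $k$th chaos. Functions on $\Delta_k$ are extended by zero to $\R^k$, and $x+t$ stands for $(x_1+t,\ldots,x_k+t)$. For $k=0$, functions are constants and we set $x_1=\infty$. Let $\mathcal C_d$ be the sum of the chaoses of order at most $d$. The span $\mathcal S_d$ of the variables $\I_m(g^{\otimes m})$, with $m\leq d$ and $g$ a step function, is dense in $\mathcal C_d$.

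The first proposition compares the chaos coefficients of $X$ with respect to $B'$ with shifts of its coefficients with respect to $B$. The same numbers $z_k$ control the error and the change of the norms.

\begin{proposition}\label{prop:stopped}
Suppose $X=\sum_{k\leq d}\I_k(f_k)\in\mathcal S_d$. There are $Y_k\in L^2(\F_\tau)\otimes L^2(\Delta_k)$, $0\leq k\leq d$, and numbers $z_k\geq0$ with $z_0=z_{d+1}=0$, such that $X_u=\sum_{k\leq d}\I_k(\ex[uY_k])$ for all $u\in L^2(\F_\tau)$, and
\begin{equation}\label{eq:stopped}
\|Y_k\|^2=\|f_k\|^2+z_{k+1}-z_k,\qquad
\|Y_k-f_k(\cdot+\tau)\|\leq\sqrt{z_k}+\sqrt{z_{k+1}} .
\end{equation}
Here the norms are taken in $L^2(\Omega\times\R^k)$.
\end{proposition}

\begin{proof}
For $X=\I_m(g^{\otimes m})$, put $h_j(t)=\I_j((g\eins_{(0,t]})^{\otimes j})$, with $h_0=1$ and $h_j=0$ for $j<0$, and
$$
M^k_t(x)=g^{\otimes k}(x)\,h_{m-k}(t),\qquad x\in\Delta_k,\ 0\leq t\leq x_1 .
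$$
For general $X\in\mathcal S_d$, fix a representation and take the corresponding linear combination. Since $dh_j=g\,h_{j-1}\,dB$,
\begin{equation}\label{eq:M}
M^k_t(x)=f_k(x)+\int_0^tM^{k+1}_s(s,x)\,dB_s,\qquad t\leq x_1 .
\end{equation}
Define $Y_k(x)=M^k_\tau(x+\tau)$ for $x\in\Delta_k$. For a step function $g$, the exponential $\exp(aI(g)-a^2\|g\|^2/2)=\sum_ma^m\I_m(g^{\otimes m})$ factorizes pathwise into its parts before and after $\tau$. Comparing powers of $a$ gives $X=\sum_k\I_k'(Y_k)$, where $\I_k'$ is the iterated integral with respect to $B'$. The formula for $X_u$ follows from the independence of $B'$ and $\F_\tau$.

Now let $z_0=0$ and
$$
z_k=\ex\int_{\Delta_k}\eins_{\{x_1\leq\tau\}}M^k_{x_1}(x)^2\,dx,\qquad S_k(x)=M^k_{\tau\wedge x_1}(x).
$$
By \eqref{eq:M} and the It\^o isometry, $\ex[S_k]=f_k$ and $\|S_k-f_k\|^2=z_{k+1}$. Hence $\|S_k\|^2=\|f_k\|^2+z_{k+1}$. On the other hand,
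$$
S_k(x)=Y_k(x-\tau)+\eins_{\{x_1\leq\tau\}}M^k_{x_1}(x).
$$
The two terms have disjoint supports, and the second one has squared norm $z_k$. As the shift by $\tau$ preserves the $L^2(\R^k)$-norm for each path, both claims in \eqref{eq:stopped} follow.
\end{proof}

From this we obtain an inequality for one step of the walk, in a form which can be iterated. Put $W(X)=\sum_kR^k\|J_kX\|^2$.

\begin{proposition}\label{prop:onestep}
Suppose $\rho<1$, $R>1$, and $r$ is given by \eqref{eq:r}. If $X\in\mathcal C_d$, then $X_u\in\mathcal C_d$ for all $u\in L^2(\F_\tau)$, and
$$
W(X_{e_0(\xi)})+r\sum_{a\geq1:\ e_a(\xi)\in\K}W(X_{e_a(\xi)})\leq W(X).
$$
\end{proposition}

\begin{proof}
By continuity of $X\mapsto X_u$ and Fatou's lemma, we may assume $X\in\mathcal S_d$. Let $P_0$ and $P_\perp$ act on the first factor of $L^2(\F_\tau)\otimes L^2(\R^k)$, and put
$$
a_k=\|P_0Y_k\|,\qquad b_k=\|P_\perp Y_k\|,\qquad z=\sum_{k\geq1}R^{k-1}z_k .
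$$
By Proposition \ref{prop:stopped}, the left-hand side of the assertion equals
$$
\sum_kR^k\big(\|Y_k\|^2-b_k^2+(r-1)a_k^2\big)=W(X)-(R-1)z-\sum_kR^kb_k^2+(r-1)\sum_kR^ka_k^2 .
$$
It remains to bound the last term. The Fourier transform of $V_k=f_k(\cdot+\tau)$ at $\eta\in\R^k$ is that of $f_k$, multiplied by $e^{\ii\lambda\tau}$ with $\lambda=\eta_1+\cdots+\eta_k$. So \eqref{eq:scalar} and Plancherel's theorem give
$$
\sqrt{1-\rho^2}\,\|P_0V_k\|\leq\rho\,\|P_\perp V_k\| .
$$
For $k=0$ both sides vanish. By the triangle and Cauchy--Schwarz inequalities, it follows that $\sqrt{1-\rho^2}\,a_k\leq\rho b_k+\|Y_k-V_k\|$. In view of \eqref{eq:stopped},
$$
(1-\rho^2)\sum_kR^ka_k^2\leq\sum_kR^k\big(2b_k^2+4z_k+4z_{k+1}\big)=2\sum_kR^kb_k^2+4(R+1)z .
$$
By the choice of $r$, this yields $(r-1)\sum_kR^ka_k^2\leq\sum_kR^kb_k^2+(R-1)z$.
\end{proof}

For the converse statements we need a family of test variables. Let
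$$
\phi(\lambda)=\ex[e^{\ii\lambda\tau}],\qquad h(\lambda)=\ex\int_0^\tau e^{\ii\lambda t}dt=\frac{\phi(\lambda)-1}{\ii\lambda},\qquad h(0)=1 .
$$

\begin{lemma}\label{lem:test}
Let $u(\xi)$ be an element of the complexification of $\K$. Put $\chi(\lambda)=\ex[u(\xi)e^{\ii\lambda\tau}]$ and $F_M=\xi_{M+1}\prod_{i\leq M}u(\xi_i)$ for $M\geq0$.
\begin{enumerate}
\item[(a)] $\sum_kx^k\|J^1_kF_M\|^2=x\big(|\ex[u(\xi)]|^2+x\Var(u(\xi))\big)^M$ for $x>0$.
\item[(b)] $J_1F_M=I(g_M)$, where $\int_0^\infty e^{\ii\lambda t}g_M(t)\,dt=h(\lambda)\chi(\lambda)^M$.
\item[(c)] Suppose that $w_k>0$ and $\sum_kw_k\|J^1_kI(f)\|^2\leq C\|f\|^2$ for all $f\in L^2([0,\infty))$. Then $\|J_1F\|^2\leq C\sum_kw_k^{-1}\|J^1_kF\|^2$ whenever $F=\sum_kJ^1_kF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by splitting each factor $u(\xi_i)$ into its mean and its centered part. The variable $F_M$ is the It\^o integral of $\prod_{i\leq M}u(\xi_i)\eins_{(\tau_M,\tau_{M+1}]}$, so $g_M(t)$ is the expectation of this integrand at time $t$. Part (b) now follows from the independence of the steps. For (c), apply the Cauchy--Schwarz inequality to $\langle F,I(f)\rangle=\sum_k\langle J^1_kF,J^1_kI(f)\rangle$.
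\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
`$(i)\Rightarrow(ii)$': Let $X\in\mathcal C_d$. For $\alpha=(\alpha_1,\ldots,\alpha_M)$ with all $e_{\alpha_i}(\xi)\in\K$, let $X^\alpha$ be obtained from $X$ by applying $X\mapsto X_u$ with $u=e_{\alpha_1}(\xi),\ldots,e_{\alpha_M}(\xi)$, in this order. By \eqref{eq:Xu} and induction, $\ex[X^\alpha]=\ex[Xe^1_\alpha]$. Using Proposition \ref{prop:onestep} $M$ times, we get
$$
\sum_\alpha r^{|\alpha|}\,\ex[Xe^1_\alpha]^2\leq\sum_\alpha r^{|\alpha|}W(X^\alpha)\leq W(X).
$$
Letting $M\to\infty$ proves (ii) on $\mathcal C_d$. For general $X$, apply this to $J_{\leq d}X$ and use Fatou's lemma.

`$(ii)\Rightarrow(iii)$': Splitting $X=J_{>cm}X+J_{\leq cm}X$ and using (ii) with $R=3$ gives
$$
\|J^n_{\geq m}X\|\leq\|J_{>cm}X\|+r^{-m/2}3^{cm/2}\|X\| .
$$
So (iii) holds if $c(2+\log3)\leq\log r$. For the values in \eqref{eq:r} this is true, because $\log r\geq(1-\rho^2)/9$.

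`$(iii)\Rightarrow(i)$': For $X=I(f)$, the first term on the right of (iii) vanishes when $cm\geq1$. So the hypothesis of Lemma \ref{lem:test}(c) holds with $w_k=r^k$, where $r=e^c$. Fix $\lambda_0$ with $y:=P_0e^{\ii\lambda_0\tau}\neq0$. Then $|\phi(\lambda_0)|<1$ and $h(\lambda_0)\neq0$. Choose $u(\xi)=\overline{\phi(\lambda_0)+ry}$, and put $\Lambda=|\phi(\lambda_0)|^2+r\|y\|^2=\chi(\lambda_0)$. Lemma \ref{lem:test} gives
$$
\frac1{2\pi}\int_\R|h(\lambda)|^2|\chi(\lambda)|^{2M}d\lambda=\|J_1F_M\|^2\leq Cr^{-1}\Lambda^M,\qquad M\geq0 .
$$
Since $h$ and $\chi$ are continuous, taking $M$th roots shows $\Lambda^2\leq\Lambda$. Hence $\Lambda\leq1$, which means $\rho(\lambda_0)^2\leq1/r$.
\end{proof}

\begin{corollary}\label{cor:poly}
Suppose $\rho<1$ and $s\geq0$. There is a constant $C_s$, which depends only on $s$ and $\rho$ and is nondecreasing in $s$, such that for all $X\in\D^{s,2}$,
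\begin{equation}\label{eq:poly}
\sup_n\sum_{k=0}^\infty(1+k)^s\|J^n_kX\|^2\leq C_s\|X\|^2_{s,2},\qquad
\lim_{m\to\infty}\sup_n\sum_{k\geq m}(1+k)^s\|J^n_kX\|^2=0 .
\end{equation}
If $\rho_*<1$, the same holds for $\rho_*$ and $Q^n_k$.
\end{corollary}

\begin{proof}
Let $w_m=(1+m)^s$ for $m\geq0$, and $w_{-1}=0$. By summation by parts and Theorem \ref{thm:tail}(iii),
$$
\sum_kw_k\|J^n_kX\|^2=\sum_m(w_m-w_{m-1})\|J^n_{\geq m}X\|^2
\leq2\sum_k\Big(1+\frac kc\Big)^s\|J_kX\|^2+2\|X\|^2\sum_mw_me^{-2cm}.
$$
This is the first claim, with $C_s=2c^{-s}+2\sum_mw_me^{-2cm}$. For $X\in\mathcal C_d$, the tail in the second claim is at most $(1+m)^{-1}C_{s+1}\|X\|^2_{s+1,2}$. The general case follows by density and the first claim.
\end{proof}

\section{Strong approximation of the chaos decomposition in Sobolev spaces}\label{sec:chaos}

Let $f^k_X\in L^2([0,\infty)^k)$ be the symmetric chaos coefficients of $X$, so that $k!\|f^k_X\|^2=\|J_kX\|^2$. The discrete coefficients are
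$$
\widehat f^{n,k}_X(t_1,\ldots,t_k)=\frac{n^{k/2}}{k!}\,\ex\Big[X\prod_{l=1}^k\xi^n_{\lceil nt_l\rceil}\Big]
$$
if the indices $\lceil nt_l\rceil$ are distinct, and zero otherwise. They satisfy $k!\|\widehat f^{n,k}_X\|^2=\|J^n_kX\|^2$. By \cite[Remark 27, Theorem 29, Remark 30]{BP}, for every $X\in L^2(\Omega)$ and $k\geq0$,
\begin{equation}\label{eq:BP}
\pi_nX\to X,\qquad J^n_kX\to J_kX,\qquad\widehat f^{n,k}_X\to f^k_X\qquad\text{strongly in }L^2 .
\end{equation}

\begin{theorem}[Wiener chaos limit theorem in $\D^{s,2}$]\label{thm:chaos}
Suppose $\rho<1$, $s\geq0$ and $X\in L^2(\Omega)$. Then the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $X\in\D^{s,2}$.
\item[(ii)] $\liminf_n\sum_k(1+k)^sk!\|\widehat f^{n,k}_X\|^2<\infty$.
\end{enumerate}
In this case, for every sequence $(X^n)$ which converges to $X$ in $\D^{s,2}$,
$$
\lim_{n\to\infty}\sum_{k=0}^\infty(1+k)^sk!\,\|\widehat f^{n,k}_{X^n}-f^k_X\|^2=0 .
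$$
\end{theorem}

\begin{proof}
Fatou's lemma and \eqref{eq:BP} show that (ii) implies (i), and Corollary \ref{cor:poly} gives the converse. By linearity and the first part of \eqref{eq:poly}, we may replace $X^n$ by $X$ in the last assertion. Each term of the series then tends to zero by \eqref{eq:BP}, and the tails are uniformly small by the second part of \eqref{eq:poly}.
\end{proof}

Since Corollary \ref{cor:poly} is available for all orders $s$, interpolation leads to all exponents $p$ without a loss of smoothness. For $1<p<\infty$, let $\D^{s,p}=(1+N)^{-s/2}L^p(\Omega)$, with norm $\|X\|_{s,p}=\|(1+N)^{s/2}X\|_p$. On $L^2(\F^n)$, put $N_n=\sum_kkQ^n_k$. The operator $e^{-tN_n}$ resamples each $\xi^n_i$ independently with probability $1-e^{-t}$, so it defines a symmetric Markov semigroup.

\begin{theorem}\label{thm:Lp}
Suppose $\rho_*<1$, $s\geq0$, $1<p<\infty$ and $X\in\D^{s,p}$. Then $\ex[X|\F^n]\in(1+N_n)^{-s/2}L^p(\F^n)$,
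$$
\|(1+N_n)^{s/2}\ex[X|\F^n]\|_p\leq C(s,p,\rho_*)\|X\|_{s,p},
$$
and $(1+N_n)^{s/2}\ex[X|\F^n]\to(1+N)^{s/2}X$ strongly in $L^p(\Omega)$.
\end{theorem}

\begin{proof}
For $p=2$, the bound is Corollary \ref{cor:poly}. Otherwise choose $1<q<\infty$ and $0<\theta<1$ with $1/p=(1-\theta)/q+\theta/2$. Put $\sigma=s/\theta$ and
$$
T^n_zV=(1+N_n)^{\sigma z/2}\,\ex[(1+N)^{-\sigma z/2}V|\F^n],\qquad0\leq\re z\leq1 .
$$
By Corollary \ref{cor:poly}, the norm of $T^n_z$ on $L^2$ is at most $\sqrt{C_\sigma}$ throughout the strip. The function $z\mapsto\ex[UT^n_zV]$ is entire if $V\in\mathcal C_d$ and $U$ has finite Hoeffding degree. By density, it is bounded and continuous on the strip, and analytic inside, for all $U,V\in L^2$.

If $-L$ generates a symmetric contraction semigroup and $L$ is injective, then $L^{\ii y}$ has norm at most $C(q)e^{2|y|}$ on $L^q$, see \cite{Cowling}. Applied to $1+N$ and $1+N_n$, this bounds $T^n_{\ii y}$ on $L^q$ by $C(q)^2e^{2\sigma|y|}$. Stein's interpolation theorem \cite{Stein} shows that $T^n_\theta$ is bounded on $L^p$, uniformly in $n$. This proves the first two claims.

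By density, it suffices to prove the convergence for $X\in\mathcal C_d$. We have $\|Q^n_kX-J^n_kX\|\leq\|X-\pi_nX\|$, so $Q^n_kX\to J_kX$ by \eqref{eq:BP}. With \eqref{eq:poly} for $Q^n_k$, we get convergence in $L^2$. Since $X$ belongs to $\D^{s,q}$ for every finite $q$, the sequence is bounded in every $L^q$. Hence it converges in $L^p$.
\end{proof}

\section{Strong approximation of the Malliavin derivative and the Skorokhod integral}\label{sec:malliavin}

We identify a discrete time process $(V_i)_{i\in\N}$ with the step process $t\mapsto V_{\lceil nt\rceil}$, so that $\|V\|^2=\frac1n\sum_i\|V_i\|^2$. For processes, $\|\cdot\|_p$ is the norm of $L^p(\Omega;L^2([0,\infty)))$, and the value $\infty$ is allowed. Let $\F^n_{-i}=\sigma(\xi^n_j,\,j\neq i)$ and $D^n_iX=\sqrt n\,\ex[\xi^n_iX|\F^n_{-i}]$. In the basis $(e^n_\alpha)$ one finds $\|D^nX\|^2=\sum_\alpha\#\{i:\alpha_i=1\}\,\ex[Xe^n_\alpha]^2$. Hence
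\begin{equation}\label{eq:energy}
\sum_kk\|J^n_kX\|^2=\|D^n\pi_nX\|^2\leq\|D^nX\|^2\leq\sum_kk\|Q^n_kX\|^2 .
\end{equation}
The discrete Skorokhod integral $\delta^n$ is the adjoint of $D^n$, \cite[Proposition 14]{BP}. We use the following results, which are contained in \cite[Theorems 36 and 37, Proposition 16]{BP}. The discrete processes in them are $\F^n$-measurable.
\begin{enumerate}
\item[(B1)] Let $X\in L^2(\Omega)$. If $\|D^n\pi_nX\|<\infty$ for all $n$ and $\lim_m\limsup_n\sum_{k\geq m}k\|J^n_kX\|^2=0$, then $X\in\D^{1,2}$ and $\|D^n\pi_nX-DX\|\to0$.
\item[(B2)] If $\|Z^n-Z\|\to0$, $\pi_nZ^n\in D(\delta^n)$ for all $n$, and $\lim_m\limsup_n\|J^n_{\geq m}\delta^n(\pi_nZ^n)\|=0$, then $Z\in D(\delta)$ and $\|\delta^n(\pi_nZ^n)-\delta(Z)\|\to0$.
\item[(B3)] If the right-hand side of the inequality below is finite, then $V\in D(\delta^n)$, and
$$
\delta^n(V)=\frac1{\sqrt n}\sum_i\ex[V_i|\F^n_{-i}]\,\xi^n_i,\qquad
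\|\delta^n(V)\|^2\leq\frac1n\sum_i\big(\|V_i\|^2+\|D^nV_i\|^2\big).
$$
\end{enumerate}

\begin{theorem}\label{thm:D}
\begin{enumerate}
\item[(a)] Suppose $\rho<1$ and $X\in L^2(\Omega)$. Then $X\in\D^{1,2}$ if and only if $\liminf_n\|D^n\pi_nX\|<\infty$. In this case $\|D^n\pi_nX-DX\|\to0$.
\item[(b)] Suppose $\rho_*<1$, $2\leq p<\infty$ and $X\in L^p(\Omega)$. Then $X\in\D^{1,p}$ if and only if $\liminf_n\|D^nX\|_p<\infty$. In this case $\sup_n\|D^nX\|_p\leq C(p,\rho_*)\|X\|_{1,p}$ and $\|D^nX-DX\|_p\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The equivalence is Theorem \ref{thm:chaos} with $s=1$, in view of \eqref{eq:energy}. Corollary \ref{cor:poly} verifies the hypotheses of (B1).

(b) First let $X\in\D^{1,2}$. By \eqref{eq:energy}, for every $m$,
$$
\|D^n(X-\pi_nX)\|^2\leq m\|X-\pi_nX\|^2+\sum_{k>m}k\|Q^n_kX\|^2 .
$$
So \eqref{eq:BP} and Corollary \ref{cor:poly} give
\begin{equation}\label{eq:remainder}
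\|D^n(X-\pi_nX)\|\to0,
\end{equation}
and hence $\|D^nX-DX\|\to0$ by (a).

Next we prove the $L^p$-bound. We use the following case of \cite[Theorem A2(ii)]{JMP}. If $-A$ generates a symmetric Markov convolution semigroup on a compact abelian group, with carr\'e du champ $\Gamma$, then
$$
\|\Gamma(F,F)^{1/2}\|_p\leq C(p)\|A^{1/2}F\|_p
$$
for $2\leq p<\infty$ and all real trigonometric polynomials $F$. We take the group $\mathbb T^\N$ and $A=\sum_i(1-E_i)$, where $E_i$ integrates out the $i$th coordinate. Then
$$
2\Gamma(F,F)=\sum_i\big((F-E_iF)^2+\Var_i(F)\big),\qquad\Var_i(F):=E_i(F^2)-(E_iF)^2 .
$$
The operator $(1+A)^{-1}$ is a contraction on $L^p$, and the absolute values of the Taylor coefficients of $\sqrt{1-x}$ sum to $2$. Therefore $\|A^{1/2}F\|_p\leq2\|(1+A)^{1/2}F\|_p$. By density and Fatou's lemma, we obtain
$$
\Big\|\Big(\sum_i\Var_i(F)\Big)^{1/2}\Big\|_p\leq C\|(1+A)^{1/2}F\|_p,\qquad F\in(1+A)^{-1/2}L^p .
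$$
Represent $\xi^n_i$, in distribution, as a function of the $i$th coordinate. On functions of $(\xi^n_i)$, the operator $A$ acts as $N_n$. For $F=\ex[X|\F^n]$, the Cauchy--Schwarz inequality gives $\frac1n|D^n_iX|^2\leq\Var_i(F)$. So Theorem \ref{thm:Lp} with $s=1$ yields $\|D^nX\|_p\leq C\|X\|_{1,p}$.

For $X\in\mathcal C_d$, the sequence $(D^nX)$ thus converges to $DX$ in $L^2$ and is bounded in $L^{2p}$, so it converges in $L^p$. By Meyer's inequalities \cite[Section 1.5]{Nualart}, $\|X\|_{1,p}$ is equivalent to $\|X\|_p+\|DX\|_p$. The convergence therefore extends to $\D^{1,p}$ by density.

Conversely, let $\liminf_n\|D^nX\|_p<\infty$. Then $X\in\D^{1,2}$ by \eqref{eq:energy} and (a). So $D^nX\to DX$ in $L^2$, and $\|DX\|_p<\infty$ by Fatou's lemma. As $X\in L^p(\Omega)$, this implies $X\in\D^{1,p}$, see \cite[Proposition 1.5.5]{Nualart}.
\end{proof}

We turn to the Skorokhod integral. Let $\L^{1,2}=L^2([0,\infty);\D^{1,2})$. A process $Z\in L^2(\Omega\times[0,\infty))$ is discretized by
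\begin{equation}\label{eq:Zn}
Z^n_i=n\int_{(i-1)/n}^{i/n}\ex[Z_t|\F^n]\,dt .
\end{equation}

\begin{theorem}\label{thm:delta}
Suppose $Z\in\L^{1,2}$.
\begin{enumerate}
\item[(a)] If $\rho<1$, then $\pi_nZ^n\in D(\delta^n)$ and $\delta^n(\pi_nZ^n)\to\delta(Z)$ strongly in $L^2(\Omega)$.
\item[(b)] If $\rho_*<1$, then $Z^n\in D(\delta^n)$ and $\delta^n(Z^n)\to\delta(Z)$ strongly in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The map $Z\mapsto Z^n$ is the product of two orthogonal projections which converge strongly to the identity. So $\|Z^n-Z\|\to0$. By (B3), \eqref{eq:energy} and Corollary \ref{cor:poly}, $\pi_nZ^n\in D(\delta^n)$. The series in (B3) shows that $J^n_{k+1}\delta^n(\pi_nZ^n)=\delta^n(J^n_kZ^n)$. Hence, by (B3), \eqref{eq:energy} and Jensen's inequality,
$$
\|J^n_{\geq m+1}\delta^n(\pi_nZ^n)\|^2\leq\int_0^\infty\sum_{k\geq m}(1+k)\|J^n_kZ_t\|^2\,dt .
$$
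By \eqref{eq:poly} and dominated convergence, the right-hand side tends to zero as $m\to\infty$, uniformly in $n$. Now (B2) applies.

(b) By (B3) and Jensen's inequality,
$$
\|\delta^n(Z^n-\pi_nZ^n)\|^2\leq\int_0^\infty\big(\|Z_t-\pi_nZ_t\|^2+\|D^n(Z_t-\pi_nZ_t)\|^2\big)\,dt .
$$
The integrand is at most $C\|Z_t\|_{1,2}^2$, and it tends to zero by \eqref{eq:BP} and \eqref{eq:remainder}. So (b) follows from (a).
\end{proof}

Two examples show the limits of these theorems.

\begin{example}\label{ex:p}
\upshape The convergence in Theorem \ref{thm:D}(b) fails for $1<p<2$, even for $\tau=1$, where $\xi$ is Gaussian and $\rho_*=0$. Let $X_n=\prod_{i\leq n}(\xi^n_i)_+^2$. On $\{X_n>0\}$ we have $\int_0^\infty|D_tX_n|^2dt=4X_n^2\sum_{i\leq n}(\xi^n_i)^{-2}$, and $DX_n$ vanishes elsewhere. Jensen's inequality for the probability measure with density $X_n^p/\ex[X_n^p]$ gives $\|DX_n\|_p^p\leq Cn^{p/2}\|X_n\|_p^p$.

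On the other hand, consider the $n$ disjoint events on which exactly one of $\xi^n_1,\ldots,\xi^n_n$ is negative. On the $i$th of them, $n^{-1/2}D^n_iX_n=\ex[\xi_+^3]\prod_{j\leq n,\,j\neq i}(\xi^n_j)^2$. Hence $\|D^nX_n\|_p^p\geq cn\|X_n\|_p^p$. By the uniform boundedness principle, there is an $\F_1$-measurable $X\in\D^{1,p}$ with $\limsup_n\|D^nX\|_p=\infty$.
\end{example}

\begin{example}\label{ex:domain}
\upshape If $\tau$ is not constant, then $\L^{1,2}$ cannot be replaced by $D(\delta)$ in Theorem \ref{thm:delta}. Let $A=\{M+1,\ldots,M+m\}$, and write $\xi_{A'}=\prod_{j\in A'}\xi_j$ for $A'\subset A$. Define
$$
Z_t=\xi_{A\setminus\{i\}}\eins_{\{\tau_{M+m}\leq M\}},\qquad t\in(i-1,i],\ i\in A,
$$
and $Z_t=0$ for all other $t$. This process is predictable. By duality, $\ex[\delta^1(\pi_1Z^1)\xi_A]=\|Z\|^2$, so $\|\delta^1(\pi_1Z^1)\|\geq\|Z\|^2$.

Feige's inequality \cite{Feige} for sums of independent nonnegative variables with mean one gives $P(\tau_M<M+1)\geq1/13$. Since $\tau$ is not constant, $\sup_aP(a\leq\tau_M\leq a+y)\to0$ for every $y>0$, by the Kolmogorov--Rogozin inequality. Thus $\liminf_MP(\tau_M\leq M-y)\geq1/13$ for every $y$. Conditioning on the last $m$ steps and using Fatou's lemma, we get $\liminf_M\|Z\|^2\geq m/13$.

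As $m$ is arbitrary, scaling shows that the norms of the operators $Z\mapsto\delta^n(\pi_nZ^n)$ on the predictable processes in $L^2(\Omega\times[0,1])$ tend to infinity. So there is a predictable $Z$ for which $\delta^n(\pi_nZ^n)=\pi_n\delta^n(Z^n)$ is unbounded. This is consistent with \cite[Theorem 21]{BP}, because \eqref{eq:Zn} need not be predictable for the walk.
\end{example}

\section{Admissible embeddings}\label{sec:embeddings}

We first show that every noise distribution has an embedding to which all the preceding theorems apply. Given the law of $\xi$, let $\beta$ be the supremum of its support. Put $\Psi(x)=\ex[\xi|\xi\geq x]$ for $x<\beta$, and $\Psi(x)=x$ otherwise. The stopping time of Az\'ema and Yor \cite{AY} is
$$
\tau=\inf\Big\{t\geq0:\ \max_{u\leq t}B_u\geq\Psi(B_t)\Big\}.
$$
It embeds the given law and has mean one.

\begin{theorem}\label{thm:AY}
For every centered law with variance one, the Az\'ema--Yor stopping time satisfies $\rho_*^2\leq1-1/969$.
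\end{theorem}

\begin{proof}
We recall the description of $\tau$ by excursions below the running maximum, see \cite{Rogers, Obloj}. Put $d(u)=u-\sup\{x:\Psi(x)\leq u\}$. This is positive and finite on $(0,\beta)$, and $d(\beta)=0$ if $\beta<\infty$. The process stops as soon as an excursion from level $u$ reaches depth $d(u)$. If $S=\max_{t\leq\tau}B_t$, then $\xi=S-d(S)$.

Under It\^o's measure, the excursions of depth at least $d$ have mass $1/d$. For these excursions, the time to reach depth $d$ has Laplace transform $\gamma d/\sinh(\gamma d)$ at $\gamma^2/2$. If $\zeta$ denotes the duration, the integral of $1-e^{-\gamma^2\zeta/2}$ over the other excursions is $\gamma\coth(\gamma d)-1/d$; see \cite{Rogers, PY}. Consequently, $S$ has the density $P(S>u)/d(u)$ on $(0,\beta)$, with a possible atom at $\beta$, and
$$
\ex[e^{-\gamma^2\tau/2}|S]=\frac{\gamma d(S)}{\sinh(\gamma d(S))}\exp\Big(-\int_0^S\Big(\gamma\coth(\gamma d(u))-\frac1{d(u)}\Big)du\Big).
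$$
By symmetry it suffices to consider $\lambda>0$. Put $x(u)=2\lambda d(u)^2/\pi^2$. We continue the formula analytically to $\gamma^2=-2\ii\lambda$ and insert the product and partial fraction expansions of $\sinh$ and $\coth$. This gives $\varphi:=\ex[e^{\ii\lambda\tau}|S]=\ell(x(S))e^{-A}$, where
$$
\ell(x)=\prod_{m\geq1}\Big(1-\frac{\ii x}{m^2}\Big)^{-1},\qquad
A=\int_0^S\frac{2q(x(u))}{d(u)}\,du,\qquad
q(x)=\sum_{m\geq1}\frac{-\ii x}{m^2-\ii x}.
$$
We have $|\ell(x)|^2\leq(1+x^2)^{-1}$ and $|1-\ell(x)|\leq2(1\wedge x)$. Moreover, $\re q(x)=\sum_mx^2/(m^4+x^2)\geq0$ and $|q(x)|\leq2x$. For $x\geq1$, splitting the sum at $\sqrt x$ gives $|q(x)|\leq3\sqrt x$ and $\re q(x)\geq\sqrt x/4$.

Let $v=1-|\varphi|^2=\Var(e^{\ii\lambda\tau}|S)$. Since $v\geq1-|\ell(x(S))|^2$ and $v\geq1-e^{-2\re A}$,
\begin{equation}\label{eq:v}
(1\wedge x(S))^2\leq2v,\qquad(1\wedge\re A)^2\leq2v .
\end{equation}
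Put $g=x\eins_{\{x\leq1\}}$ and $G(y)=\int_0^yg(u)/d(u)\,du$. Splitting the integral $A$ according to whether $x(u)\leq1$, we find
$$
|1-\varphi|\leq2(1\wedge x(S))+4G(S)+12(1\wedge\re A).
$$
The variable $G(S)$ is square-integrable, because $\int_0^Sdu/d(u)$ is stochastically dominated by an exponential variable. As in the proof of Hardy's inequality,
$$
\ex[G(S)^2]=2\int_0^\beta G(u)g(u)\frac{P(S>u)}{d(u)}\,du\leq2\ex[G(S)g(S)] .
$$
So $\|G(S)\|\leq2\|g(S)\|\leq2\|1\wedge x(S)\|$. With \eqref{eq:v}, we obtain $\|1-\varphi\|\leq22\sqrt{2\ex[v]}$. Since $\xi$ is a function of $S$,
$$
\Var(e^{\ii\lambda\tau})=\Var(\varphi)+\ex[v]\leq969\,\ex[v]\leq969\,\ex[\Var(e^{\ii\lambda\tau}|\xi)] .
$$
This is the assertion.
\end{proof}

We now consider general stopping times. For $b\neq0$, let $T_b=\inf\{t\geq0:t=1+bB_t\}$. It has an inverse Gaussian law with mean one, and so it is a Skorokhod embedding of $\xi=(T_b-1)/b$.

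\begin{theorem}\label{thm:line}
Suppose that $\tau$ has a lattice distribution, or that it satisfies Cram\'er's condition $\limsup_{|\lambda|\to\infty}|\phi(\lambda)|<1$. Then the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $\tau$ is not one of the hitting times $T_b$, $b\neq0$.
\item[(ii)] $\rho<1$.
\item[(iii)] $\|D^n\pi_nX-DX\|\to0$ for every $X\in\D^{1,2}$.
\item[(iv)] There is an $s>0$ such that $\limsup_n\sum_k(1+k)^s\|J^n_kI(f)\|^2<\infty$ for every $f\in L^2([0,1])$.
\end{enumerate}
\end{theorem}

Cram\'er's condition holds whenever the law of $\tau$ has a nonzero absolutely continuous part. We prepare the proof by two lemmas, which do not use it.

\begin{lemma}\label{lem:affine}
If $e^{\ii\lambda_j\tau}\to a_0+a_1\xi$ in $L^2(\Omega)$ for some real sequence $(\lambda_j)$, then $a_1=0$. In particular, $\rho(\lambda)<1$ for every $\lambda$.
\end{lemma}

\begin{proof}
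Assume $a_1\neq0$. A line meets the unit circle at most twice, so $\xi$ takes just two values. As $B_{t\wedge\tau}=\ex[\xi|\F_t]$, the time $\tau$ is the exit time from the interval between them, and it has a density. If $(\lambda_j)$ is unbounded, the Riemann--Lebesgue lemma gives $a_1=\lim_j\ex[\xi e^{\ii\lambda_j\tau}]=0$. Otherwise $e^{\ii\lambda\tau}$ takes exactly two values for some $\lambda$, which is impossible for a law with a density.
\end{proof}

\begin{lemma}\label{lem:fail}
Suppose $\ex[\tau^2]<\infty$, and that there are $\lambda_j$ such that
\begin{equation}\label{eq:fail}
(1-\rho(\lambda_j)^2)^s=o(|h(\lambda_j)|^2)\qquad\text{for every }s>0 .
\end{equation}
Then there is an $f\in L^2([0,1])$ with $\limsup_n\sum_k(1+k)^s\|J^n_kI(f)\|^2=\infty$ for every $s>0$.
\end{lemma}

\begin{proof}
Put $q_{n,s}(f)^2=\sum_k(1+k)^s\|J^n_kI(f)\|^2$. Assume that $q_{1,s}(f)^2\leq C\|f\|^2$ on $L^2([0,\infty))$ for some $0<s<1$. Below, constants do not depend on $j$. Since $|h|\leq1$, we have $\varrho:=\rho(\lambda_j)\to1$, while $\varrho<1$ by Lemma \ref{lem:affine}. Put $v=1-|\phi(\lambda_j)|^2$ and $\epsilon=v(1-\varrho^2)$.

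We apply Lemma \ref{lem:test}, with $u(\xi)$ the complex conjugate of the projection of $e^{\ii\lambda_j\tau}$ onto the span of $1$ and $\xi$. Then $\chi(\lambda_j)=\|u(\xi)\|^2=1-\epsilon$ and $|\chi|\leq\|u(\xi)\|<1$. Let $F=\sum_{M\geq0}F_M$. Different $F_M$ involve disjoint sets of basis elements, so part (a) gives $\|J^1_kF\|^2=\varrho^{2(k-1)}/v$ for $k\geq1$. Hence
$$
\sum_k(1+k)^{-s}\|J^1_kF\|^2\leq\frac{C'(1-\varrho^2)^{s-1}}v=\frac{C'(1-\varrho^2)^s}\epsilon .
$$
The functions $\chi$ and $h$ are Lipschitz, with constants at most $\|\tau\|$ and $\ex[\tau^2]$. Also $\epsilon=o(|h(\lambda_j)|)$ by \eqref{eq:fail}. So for large $j$ and $|\lambda-\lambda_j|\leq\epsilon$, we have $|1-\chi(\lambda)|\leq(1+\|\tau\|)\epsilon$ and $|h(\lambda)|\geq|h(\lambda_j)|/2$. By part (b),
$$
\|J_1F\|^2=\frac1{2\pi}\int_\R\frac{|h(\lambda)|^2}{|1-\chi(\lambda)|^2}\,d\lambda\geq\frac{c'|h(\lambda_j)|^2}\epsilon .
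$$
Now part (c) contradicts \eqref{eq:fail}.

Thus $q_{1,s}$ is unbounded on the unit ball for every $s>0$. It is lower semicontinuous, so it is already unbounded on the compactly supported elements of that ball. By scaling, the supremum of $q_{n,s}$ over the unit ball of $L^2([0,1])$ tends to infinity with $n$. Therefore the closed, convex, symmetric sets
$$
\{f\in L^2([0,1]):\ q_{n,1/l}(f)\leq l\text{ for all }n\geq l\},\qquad l\in\N,
$$
have empty interior. By Baire's theorem some $f$ lies in none of them, and this $f$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
`$(ii)\Rightarrow(iii)$' is Theorem \ref{thm:D}(a), and `$(iii)\Rightarrow(iv)$' follows from \eqref{eq:energy}.

`$(iv)\Rightarrow(i)$': If $\tau=T_b$, then $(e^{\ii\lambda\tau}-\phi(\lambda))/(\ii\lambda)\to\tau-1=b\xi$ in $L^2(\Omega)$ as $\lambda\to0$. So $\rho(\lambda)\to1$ and $h(\lambda)\to1$, and Lemma \ref{lem:fail} applies.

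`$(i)\Rightarrow(ii)$': Suppose $\rho(\lambda_j)\to1$. Then $\tau$ is not constant. Put $\sigma_j^2=1-|\phi(\lambda_j)|^2$. Along a subsequence, $\sigma_j$ and $\phi(\lambda_j)$ converge, and
$$
\frac{e^{\ii\lambda_j\tau}-\phi(\lambda_j)}{\sigma_j}\to\kappa\xi\qquad\text{in $L^2(\Omega)$ and almost surely,}
$$
for some $|\kappa|=1$. By Lemma \ref{lem:affine}, $\sigma_j\to0$. Under Cram\'er's condition this forces $\lambda_j\to0$. If $\tau$ is lattice with maximal span $a$, then $\rho(\cdot)$ and $|\phi|$ have period $2\pi/a$, and $|\phi(\lambda)|<1$ for $0<|\lambda|\leq\pi/a$. So we may assume $\lambda_j\to0$ in this case, too.

Let $(\tilde\tau,\tilde\xi)$ be an independent copy of $(\tau,\xi)$. Almost surely,
$$
\frac{e^{\ii\lambda_j\tau}-e^{\ii\lambda_j\tilde\tau}}{\sigma_j}\to\kappa(\xi-\tilde\xi),\qquad
\frac{e^{\ii\lambda_j\tau}-e^{\ii\lambda_j\tilde\tau}}{\lambda_j}\to\ii(\tau-\tilde\tau).
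$$
Since $P(\xi\neq\tilde\xi)>0$, the deterministic sequence $\sigma_j/\lambda_j$ has a finite limit. It follows that $\tau-\tilde\tau=b(\xi-\tilde\xi)$ for a constant $b$, which is necessarily real and nonzero. Integrating out the copy gives $\tau=1+bB_\tau$. Hence $\tau\geq T_b$, and as both have mean one, $\tau=T_b$.
\end{proof}

Without a hypothesis on the law of $\tau$, there are further exceptions.

\begin{example}
\upshape We construct a bounded stopping time whose fine digits encode the stopped value. Let $K_1=1$, $\epsilon_j=2^{-K_j}$, $K_{j+1}=K_j\epsilon_j^{-2}$ and $\theta_1=0$. Given a stopping time $\theta_j$ with values in $K_j^{-1}\Z$, put
$$
\theta_j'=\theta_j+\frac1{2K_j},\qquad\theta_{j+1}=\theta_j'+\frac{\epsilon_j(K_j+y_j)}{K_j},
$$
where $y_j$ is the point of $\epsilon_j\Z\cap[-K_j,K_j]$ nearest to $B_{\theta_j'}$. Then $\theta_{j+1}$ is a stopping time with values in $K_{j+1}^{-1}\Z$. The increasing limit $\theta$ is bounded, and $\theta-\theta_j'=O(\epsilon_j)$ and $\theta-\theta_{j+1}=O(\epsilon_j^2/K_j)$ hold uniformly. As $\theta$ is bounded, the variables $B_{\theta_j'}$ have uniformly Gaussian tails. Hence $\|y_j-B_\theta\|=O(\epsilon_j^{1/2})$, and in $L^2(\Omega)$,
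$$
e^{2\pi\ii K_j\theta}=-e^{2\pi\ii\epsilon_jK_j}\big(1+2\pi\ii\epsilon_jB_\theta+O(\epsilon_j^{3/2})\big).
$$
Normalize the mean to one by Brownian scaling. At $\lambda_j=2\pi K_j\ex[\theta]$, the resulting stopping time satisfies $1-\rho(\lambda_j)^2=O(2^{-K_j})$ and $|h(\lambda_j)|\sim2/\lambda_j$. By Lemma \ref{lem:fail}, assertions (ii)--(iv) of Theorem \ref{thm:line} fail, although (i) holds.
\end{example}

\begin{remark}
\upshape For every $\tau$, the condition $\rho<1$ is necessary for the tail estimate of Theorem \ref{thm:tail}. We have shown it to be necessary for the convergence in Theorems \ref{thm:chaos} and \ref{thm:D}(a) only when $\tau$ is lattice or satisfies Cram\'er's condition. For the results without the projection $\pi_n$ in Sections \ref{sec:chaos} and \ref{sec:malliavin}, we only claim that $\rho_*<1$ is sufficient.
\end{remark}

\end{document}
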